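\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.7em}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\Rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A two-point proof of the Brownian web invariance principle]{The Brownian web invariance principle for\\ localized disturbance flows: a two-point proof}
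\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Li, Procaccia and Zong~\cite{CLPZ26} that localized disturbance flows satisfying a small-gap bound and a finite covering condition converge to the (Cylindrical) Brownian web in the path-Hausdorff topology. The original proof rests on a multiscale three-point estimate. Here a linear differential inequality shows that two trajectories at distance $d$ remain distinct with probability $O(d)$, up to an exponentially small error. Doob's inequality then shows that every trajectory is close to one of finitely many with deterministic starting points, and the theorem follows. The proof also allows a weaker relation between the parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S.intro}

The Brownian web (BW) describes coalescing Brownian motions issued from all points of space and time. It goes back to Arratia~\cite{Arr79} and to T\'oth and Werner~\cite{TW98}, and was realized as a random compact set of paths by Fontes, Isopi, Newman and Ravishankar~\cite{FINR04}; see~\cite{SSS17} for a survey. Replacing the line by a circle gives the Cylindrical Brownian web (CBW)~\cite{CMT19}.

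Norris and Turner~\cite{NT15} studied compositions of small monotone perturbations of the identity, applied at random places. They proved that these \emph{localized disturbance flows} converge to the coalescing Brownian flow in a topology that does not see every path. Chen, Li, Procaccia and Zong~\cite{CLPZ26} recently found conditions under which the set of all trajectories converges to the BW or CBW. Most of their proof is devoted to excluding extra limiting paths, which they do by estimating the probability that three nearby trajectories stay distinct. Their coalescence hypothesis, however, involves only two trajectories. This suggests the following question.

\par\smallskip
\textbf{Question:} \emph{Can extra paths be excluded by looking only at the gap between two trajectories?}
\par\smallskip

We show that they can, and obtain a short proof of the invariance principle \cite[Theorem~1.3]{CLPZ26} on both the line and the circle. The applications to Hastings--Levitov aggregation in~\cite{CLPZ26} are not treated here.

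\subsection{Main result: localized disturbance flows}\label{SS.main}
The setting is that of~\cite{CLPZ26}. Let $\Xi$ be $\R$ or $\T=\R/(2\pi\Z)$, with its usual distance $d_\Xi$. Let $\mu_\R$ be Lebesgue measure and $\mu_\T$ the uniform probability measure. For each $n$, take a non-decreasing right-continuous map $g_n:\R\to\R$, commuting with translation by $2\pi$ if $\Xi=\T$, and put
\[
 \Delta_n(x):=g_n(x)-x,\qquad g_{n,\theta}(x):=x+\Delta_n(x-\theta).
\]
Let $\mathcal P_n$ be a Poisson point process on $\R\times\Xi$ of intensity $\rho_n\,dt\,\mu_\Xi(d\theta)$, with completed natural filtration $(\mathcal F_t)$. The map $\Phi^n_{s,t}:\R\to\R$ applies the maps $g_{n,\theta}$, for $(v,\theta)\in\mathcal P_n$ with $s<v\le t$, in chronological order. We call $t\mapsto\Phi^n_{s,t}(x)$ the \emph{trajectory} from $(x,s)$.

On $\R$ the composition is infinite, and its existence is part of the hypotheses. Namely, for each deterministic starting point, the trajectory that uses only the points with $|\theta|\le R$ is assumed to converge as $R\to\infty$, in probability and locally uniformly in time, to that of $\Phi^n$. Here $\Phi^n$ is a jointly measurable flow of non-decreasing right-continuous maps, it has adapted c\`adl\`ag trajectories and stationary independent increments, and $\Phi^n_{s,u}=\Phi^n_{t,u}\circ\Phi^n_{s,t}$ for $s\le t\le u$.

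In both geometries we assume zero drift, $\int\Delta_n\,d\mu_\Xi=0$ (a symmetric principal value on $\R$), and set
\[
 K_n(h):=\rho_n\int_\Xi\Delta_n(y)\Delta_n(y+h)\,\mu_\Xi(dy).
\]

\begin{definition}\label{def:flow}
Such flows are \emph{localized disturbance flows with limiting variance} $\sigma^2\in(0,\infty)$ when:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\|\Delta_n\|_\infty\le j_n$ for some $j_n\downarrow0$;
\item $K_n(0)\to\sigma^2$;
\item $\sup\{|K_n(h)|:d_\Xi(h,0)\ge c_n\}\to0$ whenever $c_n\downarrow0$ and $j_n=o(c_n)$.
\end{enumerate}
\end{definition}

A gap of size $d>0$ accumulates variance at rate $Q_n(d)$ and is closed by a single disturbance at rate $\Lambda_n(d)$, where
\[
 Q_n(d):=2\bigl(K_n(0)-K_n(d)\bigr),\qquad \Lambda_n(d):=\rho_n\,\mu_\Xi\{z:g_n(z+d)=g_n(z)\}.
\]
Elements of $n^{-1}\Z$ are called \emph{grid times}. For $A\subset\Xi$, let $A^q$ be its closed $q$-neighbourhood, and define the subset of $\Xi$
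\[
 \mathsf D_n(t_0,t;A):=\bigl\{\Phi^n_{s,t_0+t}(x):\ s\in n^{-1}\Z,\ s\le t_0,\ x\in\Xi,\ \Phi^n_{s,t_0}(x)\in A\bigr\}.
\]

\begin{assumption}\label{ass:main}
There are positive sequences $a_n,r_n,q_n\downarrow0$ and $M_n\uparrow\infty$ with
\begin{equation}\label{eq:parameters}
 j_n=o(a_n),\qquad r_n=O(\sqrt{a_n}),\qquad \frac{a_n\log M_n}{r_n}\to0,
\end{equation}
for which the following hold.
\begin{enumerate}
\item[(I)] \textbf{(Small-gap bound)} For some $c_0>0$ and all large $n$, we have $Q_n+j_nr_n\Lambda_n\ge c_0$ on $(0,a_n]$.
\item[(II)] \textbf{(Finite covering)} To each $t_0\in\R$ and each interval or arc $A$ of length at most $1$ is attached an $\mathcal F_{t_0}$-measurable finite set $\mathcal R_n(t_0,A)\subset A^{q_n}$. For each $t>0$, uniformly in $t_0$ and $A$,
\[
 \P\bigl\{\#\mathcal R_n(t_0,A)>M_n\bigr\}\to0,\qquad
 \P\Bigl\{\mathsf D_n(t_0,t;A)\not\subset\bigl(\Phi^n_{t_0,t_0+t}(\mathcal R_n(t_0,A))\bigr)^{q_n}\Bigr\}\to0.
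\]
\end{enumerate}
\end{assumption}

For a grid time $s$, let $I_n\Phi^n_{s,\cdot}(x)$ be the trajectory from $(x,s)$, interpolated linearly between grid times and then projected to $\Xi$. Let $\mathcal X_n^\Phi$ be the closure of the set of all these paths in the path space of Section~\ref{S.BW}. We write $\sigma\mathcal W_\Xi$ for the BW ($\Xi=\R$) or CBW ($\Xi=\T$) with variance rate $\sigma^2$.

\begin{thm}[{\cite[Theorem~1.3]{CLPZ26}}]\label{thm:main}
If localized disturbance flows $\Phi^n$ with limiting variance $\sigma^2$ satisfy Assumption~\ref{ass:main}, then $\mathcal X_n^\Phi\dto\sigma\mathcal W_\Xi$ in the path-Hausdorff topology.
\end{thm}

\begin{remark}\label{rmk:weaker}
We use \eqref{eq:parameters} and (I) only through the following consequence: there are $c>0$ and $\eps_n>0$ such that
\begin{equation}\label{eq:gap-bound}
 Q_n+\eps_n\Lambda_n\ge c\ \text{ on }(0,1]\text{ for large }n,\qquad \eps_n\log M_n\to0.
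\end{equation}
To obtain it, take $\eps_n=j_nr_n$ and $c=c_0\wedge\sigma^2$. By (L2) and (L3), $Q_n\to2\sigma^2$ uniformly on $[a_n,1]$, and $\eps_n\log M_n=(j_n/a_n)\,r_n^2\,(a_n\log M_n)/r_n\to0$. Thus the proof gives the conclusion of Theorem~\ref{thm:main} with Assumption~\ref{ass:main} weakened to (II) and \eqref{eq:gap-bound}.
\end{remark}

\subsection{Proof strategy}
The argument has two parts.

\medskip
\noindent\textbf{Two trajectories.} Let $\tau$ be the time at which a gap of initial size $d$ leaves $(0,1)$. Up to that time the gap accumulates expected variance at most $2d$, and it can be closed at most once. Integrating \eqref{eq:gap-bound} from $t$ to $\tau$ therefore gives
\[
 c\,\E(\tau-t)_+\le 2d+\eps_n\P(\tau>t).
\]
Since $\P(\tau>t)$ is minus the derivative of $\E(\tau-t)_+$, this is a linear differential inequality. It bounds the survival probability by $O(d)$ plus an error that is exponentially small in $1/\eps_n$. Summing over neighbouring pairs, any $M_n$ points in a bounded interval have $O(1)$ distinct images on average after a fixed positive time.

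\medskip
\noindent\textbf{All trajectories.} By (II), the trajectories that have run for a fixed time in a bounded region are then gathered near $O(1)$ random points. Enclose each point in an interval of length $2\delta$ centred on the lattice $\delta\Z$. By Doob's inequality, the flow ever stretches one of these intervals to length $\eta$ with probability only $O(\delta/\eta)$. So all trajectories are approximated by finitely many with deterministic starting points, and finite-dimensional convergence completes the proof.

\subsection{Related work and key contributions}
The proof in \cite[Section~3]{CLPZ26} verifies condition (B2) of~\cite{FINR04}, which concerns three paths. It combines one-gap moment bounds and two-gap Lyapunov functions in a multiscale stopping-time decomposition. A dyadic cutting argument extends the resulting three-point estimate to finite sets, and the bound is then transferred to subsequential limits. We need none of these steps, and we use neither the tightness criterion nor the convergence criterion of~\cite{FINR04}.

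The idea of replacing (B2) by a bound on the density of surviving paths, and of restarting from the survivors, is due to Newman, Ravishankar and Sun~\cite{NRS05}; Sarkar and Sun~\cite{SS11} compare the two approaches. Berestycki, Garban and Sen~\cite{BGS15} similarly deduce convergence, in a coarser topology, from uniform coming down from infinity. Our Proposition~\ref{prop:trap} is a version of this idea at finite $n$, in which Doob's inequality does the work after the restart.

What makes the idea applicable here is the two-point bound of Theorem~\ref{thm:two-point}. Its closest predecessors are \cite[Lemma~3.6]{CLPZ26} and Zong's \cite[Lemma~3.1]{Zon26}, from a paper on convergence rates at fixed times. The proof of the latter contains, in different notation, the case $t=0$ of the inequality displayed above. The survival bounds in those lemmas have additive errors of order $j_n$ and $\eps_n$, which may be too large to sum over $M_n$ gaps. A summable error can also be extracted from the exit-time estimates in \cite[Lemma~3.6]{CLPZ26}, by restarting at scale $r_n$. Our contributions are the observation that such a bound is enough for the theorem, and its direct derivation by letting $t$ vary. The preliminary results in Section~\ref{S.flow} use known arguments, which we credit where they occur and give in full.

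\subsection{Structure of the paper}
Section~\ref{S.BW} describes the limit and reduces convergence to approximation by finitely many paths. Section~\ref{S.flow} contains the two-point estimate and the proof of Theorem~\ref{thm:main}. Appendix~\ref{S.appendix} checks two routine facts about the flow for fixed $n$.

\medskip
\noindent\textbf{Convention.} The symbol $\dto$ denotes convergence in distribution. Paths and trajectories are extended to earlier times by their initial value. Paths on $\T$ are handled through real-valued lifts. Throughout, $n$ is large enough that $K_n(0)<\infty$, $j_n\vee q_n\le1/2$, and the lower bound in \eqref{eq:gap-bound} holds.

\section{The (Cylindrical) Brownian web}\label{S.BW}

\subsection{Definitions}
We use the path metrics of \cite[Section~2.1]{CLPZ26}. For continuous $\Xi$-valued paths $\gamma,\gamma'$ with starting times $s,s'\in\R$, let
\[
 d_\Pi(\gamma,\gamma'):=|\tanh s-\tanh s'|\vee\sup_{t\in\R}
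 \begin{cases}
 (1+|t|)^{-1}\,|\tanh\gamma(t)-\tanh\gamma'(t)|,&\Xi=\R,\\[1mm]
 \rho_\T\bigl((\gamma(t),t\vee s),(\gamma'(t),t\vee s')\bigr),&\Xi=\T,
 \end{cases}
\]
where
\[
 \rho_\T\bigl((x,u),(y,v)\bigr):=|\tanh u-\tanh v|+\pi^{-1}\bigl(1-\tanh(|u|\vee|v|)\bigr)\,d_\T(x,y).
\]
The path space $\Pi_\Xi$ is the completion for this metric. The path-Hausdorff topology is given by the Hausdorff distance $d_H$ between its nonempty compact subsets.

We need only one property of $d_\Pi$. For $x,y\in\R$, put $\varrho(x,y):=|\tanh x-\tanh y|$ if $\Xi=\R$, and $\varrho(x,y):=|x-y|$ if $\Xi=\T$. Then, for $T\ge1$ and any choice of lifts,
\begin{equation}\label{eq:metric}
 d_\Pi(\gamma,\gamma')\le|\tanh s-\tanh s'|+\sup_{|t|\le T}\varrho\bigl(\gamma(t),\gamma'(t)\bigr)+\frac2T .
\end{equation}
Indeed, for $|t|>T$ the spatial term in $d_\Pi$ is at most $2/T$. The only possible exception is $\Xi=\T$ and $t<-T\le s\wedge s'$, and then this term equals its value at $t=-T$.

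\begin{thm}[{\cite[Theorem~2.1]{FINR04}, \cite[Theorem~2.3]{CMT19}}]\label{thm:web}
Let $(B_z)$ be coalescing Brownian motions on $\Xi$ with variance rate $\sigma^2$, started from the points $z$ of a deterministic countable dense subset of $\Xi\times\R$. The closure of $\{B_z\}$ in $\Pi_\Xi$ is almost surely compact, and its law does not depend on the dense set.
\end{thm}

This closure is $\sigma\mathcal W_\Xi$. As the dense set we take $\Q^2$, projected to $\Xi\times\R$.

\subsection{A convergence criterion}

\begin{lemma}\label{lem:criterion}
Let $\chi_n$ be random compact subsets of $\Pi_\Xi$ containing random paths $\gamma^n_z$, $z\in\Q^2$, and write $\chi_n[F]:=\{\gamma^n_z:z\in F\}$. Suppose that:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $(\gamma^n_z)_{z\in F}\dto(B_z)_{z\in F}$ for every finite $F\subset\Q^2$;
\item for every $\eta>0$, there is a finite $F\subset\Q^2$ with $\limsup_n\P\{d_H(\chi_n,\chi_n[F])>\eta\}\le\eta$.
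\end{enumerate}
Then $\chi_n\dto\sigma\mathcal W_\Xi$.
\end{lemma}

\begin{proof}
This is the usual approximation argument \cite[Theorem~3.2]{Bil99}. Let $f$ be $1$-Lipschitz for $d_H$, with values in $[0,1]$. By (B), $\limsup_n|\E f(\chi_n)-\E f(\chi_n[F])|\le2\eta$, and this persists when $F$ is enlarged. By (A), $\E f(\chi_n[F])\to\E f(\{B_z:z\in F\})$. As $F\uparrow\Q^2$, the last expectation tends to $\E f(\sigma\mathcal W_\Xi)$ by Theorem~\ref{thm:web}.
\end{proof}

\section{BW convergence of localized disturbance flows}\label{S.flow}

We verify the two conditions of Lemma~\ref{lem:criterion}. Condition (A) comes first. Subsection~\ref{SS.two-point} then proves the two-point estimate, and Subsection~\ref{SS.proof} deduces (B) from it.

Let $\widetilde{\mathcal P}_n$ be the compensated Poisson measure. The following facts, also found in \cite[(2.1)]{Zon26} and \cite[Lemma~3.9]{CLPZ26}, are proved in Appendix~\ref{S.appendix}.

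\begin{lemma}\label{lem:basic}
The trajectory $X$ from a deterministic point $(x,s)$ satisfies
\begin{equation}\label{eq:sde}
 X_t=x+\int_{(s,t]\times\Xi}\Delta_n(X_{v-}-\theta)\,\widetilde{\mathcal P}_n(dv,d\theta),\qquad t\ge s.
\end{equation}
Moreover, $\mathcal X_n^\Phi$ is almost surely compact, and it is measurable.
\end{lemma}

Thus $X$ is a square-integrable martingale, and at each Poisson point $(v,\theta)$ with $v>s$ it jumps to $g_{n,\theta}(X_{v-})$. Two such trajectories satisfy $d\langle X,X'\rangle_t=K_n(X'_t-X_t)\,dt$ once both have started. In particular, for $d>0$ the gap
\[
 D_t:=\Phi^n_{s,s+t}(x+d)-\Phi^n_{s,s+t}(x),\qquad t\ge0,
\]
is a nonnegative martingale with $d\langle D\rangle_t=Q_n(D_t)\,dt$. Doob's inequality gives, for $a,T>0$,
\begin{equation}\label{eq:doob}
 \P\Bigl\{\sup_{0\le t\le T}|X_{s+t}-x|\ge a\Bigr\}\le\frac{K_n(0)T}{a^2},\qquad
 \P\Bigl\{\sup_{t\ge0}D_t\ge a\Bigr\}\le\frac da .
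\end{equation}
The flow after time $s$ is independent of $\mathcal F_s$. Hence estimates for deterministic starting points at time $s$ hold conditionally for $\mathcal F_s$-measurable ones.

\medskip
\noindent\textbf{Finite-dimensional convergence.} The next proof is the martingale argument of Norris and Turner \cite[Propositions~2.2 and~2.3]{NT15}.

\begin{proposition}\label{prop:fdd}
Let $x_i\in\R$ and $s_i^n\to s_i$, $1\le i\le m$, be deterministic. The trajectories $X^n_i$ from $(x_i,s_i^n)$ converge jointly in distribution, locally uniformly, to lifts of coalescing Brownian motions on $\Xi$ with variance rate $\sigma^2$ started from $(x_i,s_i)$. If the $s_i^n$ are grid times, the interpolated paths converge jointly in $\Pi_\Xi$ to these coalescing motions.
\end{proposition}

\begin{proof}
Martingales with jumps bounded by $j_n\to0$ and brackets $K_n(0)t\to\sigma^2t$ converge to Brownian motion with variance rate $\sigma^2$ \cite[Theorem~7.1.4]{EK86}. This applies to each $X_i^n$. The brackets $V^n_{ik}:=\langle X^n_i,X^n_k\rangle$ are $K_n(0)$-Lipschitz. So $(X^n,V^n)$ is tight, and by Skorokhod representation we may assume that a subsequence converges almost surely, locally uniformly, to a continuous process $(B,V)$. Since $\E X^n_i(t)^2\to\E B_i(t)^2$, we also have $X^n_i(t)\to B_i(t)$ in $L^2$. Hence $B_i$ and $B_iB_k-V_{ik}$ are martingales in the filtration of $(B,V)$.

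Let $\tau_{ik}\ge s_i\vee s_k$ be the first meeting time of $B_i$ and $B_k$ in $\Xi$. By (L3), $V_{ik}$ vanishes up to $\tau_{ik}$. By monotonicity of the flows, after time $s_i\vee s_k$ the difference $B_i-B_k$ cannot take values on both sides of $0$ (on $\T$, of any point of $2\pi\Z$). Being a time-changed Brownian motion, it is therefore constant after $\tau_{ik}$.

Now continue each $B_k$, from its first meeting with a path of lower index, by a fresh independent Brownian motion. The resulting processes have zero mutual brackets, so they are independent Brownian motions by L\'evy's theorem. The $B_k$ are recovered from them by coalescence, which identifies the limit. As the limit is continuous, interpolation does not affect it, and \eqref{eq:metric} gives the last assertion.
\end{proof}

Monotonicity turns this into a modulus of continuity for the whole flow, by the barrier argument of \cite[Appendix~B]{FINR04}; see also~\cite{SSS17}.

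\begin{lemma}\label{lem:modulus}
Let $T,\eta>0$. For every sufficiently small $h>0$ and all large $n$, with probability at least $1-\eta$,
\[
 \varrho\bigl(\Phi^n_{s,t}(x),x\bigr)\le\eta\quad\text{for all $x\in\R$ and all grid times $s,t$ with $|s|\le T$ and $s\le t\le s+h$}.
\]
\end{lemma}

\begin{proof}
Choose $x_0<\dots<x_m$ with $\varrho(x_{i-1},x_i)\le\eta/2$, where $(x_0,x_m)=(-\infty,\infty)$ on $\R$ and $(x_0,x_m)=(0,2\pi)$ on $\T$. Start a trajectory from each $(x_i,kh)$ with $k\in\Z$ and $|kh|\le T+h$, those from $\pm\infty$ being constant. By Proposition~\ref{prop:fdd}, the probability that one of them moves by $\eta/4$ within time $2h$ has limit superior at most
\[
 2(m+1)(2T/h+3)\,e^{-\eta^2/(64\sigma^2h)},
\]
which is less than $\eta$ for small $h$. Suppose that none does, and let $kh\le s<(k+1)h$. At time $s$ the point $x$, shifted by a multiple of $2\pi$ on $\T$, lies between the trajectories from $(x_{i-1},kh)$ and $(x_i,kh)$ for some $i$. Its own trajectory stays between them. So $x$ and $\Phi^n_{s,t}(x)$ both lie in $[x_{i-1}-\eta/4,x_i+\eta/4]$, which has $\varrho$-diameter at most $\eta$.
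\end{proof}

\subsection{Two-point survival}\label{SS.two-point}
The following is the only coalescence estimate that we need. The constants $c$ and $\eps_n$ are those of \eqref{eq:gap-bound}.

\begin{thm}\label{thm:two-point}
For all $d,t>0$, the gap started from $d$ satisfies
\[
 \P(D_{2t}>0)\le d+\frac{2d+\eps_ne^{-ct/\eps_n}}{ct}.
\]
\end{thm}

\begin{proof}
We may take $d<1$ and $s=0$. Let $\tau:=\inf\{v\ge0:D_v\notin(0,1)\}$. The stopped martingale $D_{\cdot\wedge\tau}$ has mean $d$ and takes values in $[0,1+2j_n]\subset[0,2]$. Therefore
\begin{equation}\label{eq:variance}
 \E\int_0^\tau Q_n(D_v)\,dv=\lim_{v\to\infty}\E D_{v\wedge\tau}^2-d^2\le2d.
\end{equation}
Call a Poisson point $(v,\theta)$ \emph{merging} if $g_{n,\theta}$ takes the same value at the positions of the two trajectories just before time $v$. Merging points occur at rate $\Lambda_n(D_{v-})$, and each of them forces $D_v=0$. So the time interval $(t,\tau]$ contains at most one, and none if $\tau\le t$. By the compensation formula,
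\begin{equation}\label{eq:merging}
 \E\int_{t\wedge\tau}^\tau\Lambda_n(D_v)\,dv\le\P(\tau>t).
\end{equation}
Integrate $c\le Q_n(D_v)+\eps_n\Lambda_n(D_v)$ over $t\wedge\tau<v<\tau$. By \eqref{eq:variance} and \eqref{eq:merging},
\[
 f(t):=c\,\E(\tau-t)_+-2d\ \le\ \eps_n\P(\tau>t),\qquad t\ge0.
\]
In particular $f(0)\le\eps_n$, so $f$ is finite and Lipschitz, with $f'(t)=-c\,\P(\tau>t)$ almost everywhere. The inequality now reads $f\le-(\eps_n/c)f'$, that is, $e^{ct/\eps_n}f(t)$ is non-increasing. Hence $f(t)\le\eps_ne^{-ct/\eps_n}$, and
\[
 \P(\tau>2t)\le\frac{\E(\tau-t)_+}{t}\le\frac{2d+\eps_ne^{-ct/\eps_n}}{ct}.
\]
Finally, $0$ is absorbing for $D$. So if $D_{2t}>0$, then either $\tau>2t$ or $\sup_vD_v\ge1$. The latter event has probability at most $d$ by \eqref{eq:doob}.
\end{proof}

\begin{corollary}\label{cor:count}
Let $h>0$ and $C_h:=4+8/(ch)$. For all large $n$, every $s\in\R$, and every deterministic set $Y$ of at most $M_n$ points in an interval of length $2$,
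\[
 \E\,\#\Phi^n_{s,s+h}(Y)\le C_h.
\]
\end{corollary}

\begin{proof}
The number of images is at most one plus the number of neighbouring pairs in $Y$ that have not coalesced. The initial gaps sum to at most $2$. Theorem~\ref{thm:two-point} with $t=h/2$ thus bounds the expectation by
\[
 3+\frac8{ch}+\frac{2\eps_n}{ch}\,M_ne^{-ch/(2\eps_n)}.
\]
The last term tends to $0$ because $\eps_n\log M_n\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{SS.proof}
We first show that every trajectory of age at least $h$ stays close to one started from a fixed finite set.

\begin{proposition}\label{prop:trap}
Given $h,T,\eta>0$, there is a finite set $G\subset\Q$ such that, for all large $n$ and each $u\in\R$, the following holds with probability at least $1-\eta$. For every trajectory $X$ started at a grid time $s\le u-h$, there is $x\in G$ with
\begin{equation}\label{eq:trap}
 \sup_{u\le t\le u+T}\varrho\bigl(X_t,\Phi^n_{u,t}(x)\bigr)\le\eta,
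\end{equation}
where on $\T$ we allow a shift of $X$ by a multiple of $2\pi$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: distant trajectories.} On $\T$, put $L=4$ and skip this step. On $\R$, choose an integer $L\ge4$ such that $1-\tanh(L/2)\le\eta$ and $16K_n(0)(T+h)/L^2\le\eta/3$ for large $n$. By \eqref{eq:doob}, outside an event of probability at most $\eta/3$, the four trajectories started from $\pm L$ at times $u-h$ and $u$ move by less than $L/2$ up to time $u+T$. If $\pm X_{u-h}>L$, monotonicity then gives \eqref{eq:trap} with $x=\pm L$. The remaining trajectories satisfy $|X_{u-h}|\le L$ and $|X_u|\le3L/2$.

\smallskip
\noindent\textbf{Step 2: few clusters at time $u$.} Consider the $2L$ sets $\mathcal R_n(u-h,[i,i+1])$, for integers $-L\le i<L$, and discard those with more than $M_n$ points. Let $Z$ be the image under $\Phi^n_{u-h,u}$ of the union of the others. Then $Z$ is $\mathcal F_u$-measurable, and Corollary~\ref{cor:count}, applied conditionally on $\mathcal F_{u-h}$, gives
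\[
 \E\,\#Z\le2LC_h.
\]
By (II), for large $n$ and outside an event of probability at most $\eta/3$, every remaining trajectory satisfies $|X_u-z|\le q_n$ for some $z\in Z$. On $\T$, we represent $Z$ in $[-\pi,\pi)$ and shift $X$ accordingly, so that $|X_u|\le3L/2$ here too.

\smallskip
\noindent\textbf{Step 3: the clusters stay small.} Choose a rational $\delta\in(0,1]$ with $4LC_h\delta/\eta\le\eta/3$, and set
\[
 G:=\{\pm L\}\cup\bigl(\delta\Z\cap[-2L,2L]\bigr).
\]
For $z\in Z$, let $x_z:=\delta\lfloor z/\delta+1/2\rfloor$ be a nearest point of $\delta\Z$. Apply \eqref{eq:doob} conditionally on $\mathcal F_u$ and sum over $Z$:
\[
 \P\Bigl\{\exists z\in Z:\ \sup_{t\ge u}\bigl(\Phi^n_{u,t}(x_z+\delta)-\Phi^n_{u,t}(x_z-\delta)\bigr)\ge\eta\Bigr\}\le\frac{2\delta}{\eta}\,\E\,\#Z\le\frac\eta3.
\]
Take $n$ so large that $q_n\le\delta/2$. If $X$ is a remaining trajectory and $|X_u-z|\le q_n$, then $|X_u-x_z|\le\delta$, so $x_z\in G$. After time $u$, both $X$ and $\Phi^n_{u,\cdot}(x_z)$ lie between the trajectories from $(x_z\pm\delta,u)$. Outside the three exceptional events, this gives \eqref{eq:trap} with $x=x_z$.
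\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $[s]_n:=\lceil ns\rceil/n$. For $z=(x,s)\in\Q^2$, let $\gamma^n_z:=I_n\Phi^n_{[s]_n,\cdot}(x)\in\mathcal X_n^\Phi$. Proposition~\ref{prop:fdd} gives condition (A) of Lemma~\ref{lem:criterion}.

For (B), fix $\eta\in(0,1)$ and an integer $T\ge1/\eta$. Choose a rational $h\in(0,\eta]$ such that Lemma~\ref{lem:modulus} applies with $3h$ in place of $h$. Let $U:=h\Z\cap[-T-2,T+2]$. Take $G$ from Proposition~\ref{prop:trap} with parameters $(h,2T,\eta/\#U)$, and set $F:=G\times U$. For large $n$, with probability at least $1-2\eta$, the conclusion of the lemma holds, and that of the proposition holds at every time $[v]_n$ with $v\in U$. We work on this event.

Let $\gamma$ be the interpolation of a trajectory $X$ started at a grid time $s$. Suppose first that $|s|\le T$. Pick $v\in U\cap[s+h,s+2h)$ and put $u:=[v]_n$, so that $s+h\le u\le s+3h$ once $n\ge1/h$. Take $x\in G$ as in \eqref{eq:trap}, and let $\gamma':=\gamma^n_{(x,v)}$. Consider a grid time $t\in[-T,T]$. If $t\ge u$, then $\varrho(\gamma(t),\gamma'(t))\le\eta$. If $t<u$, then
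\[
 \varrho\bigl(\gamma(t),\gamma'(t)\bigr)=\varrho(X_{t\vee s},x)\le\varrho(X_{t\vee s},X_u)+\varrho(X_u,x)\le2\eta.
\]
Between consecutive grid times in $[-T,T]$, each of the two paths moves by at most $\eta$ in $\varrho$. By \eqref{eq:metric},
\[
 d_\Pi(\gamma,\gamma')\le3h+4\eta+2/T\le9\eta.
\]

If $|s|>T$, let $\bar s$ be the nearer of the grid times $\pm T$. The interpolated path started from $(\gamma(\bar s),\bar s)$ agrees with $\gamma$ on $[-T,T]$. By \eqref{eq:metric} it is within $1-\tanh T+2/T\le3\eta$ of $\gamma$, and the previous case applies to it.

Passing to the closure, we find that for large $n$,
\[
 \P\bigl\{d_H\bigl(\mathcal X_n^\Phi,\{\gamma^n_z:z\in F\}\bigr)>12\eta\bigr\}\le2\eta.
\]
Since $\eta$ is arbitrary, (B) holds, and Lemma~\ref{lem:criterion} gives $\mathcal X_n^\Phi\dto\sigma\mathcal W_\Xi$.
\end{proof}

\appendix
\section{Complementary proofs}\label{S.appendix}

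\begin{proof}[Proof of Lemma~\ref{lem:basic}]
On $\T$, \eqref{eq:sde} is the definition of the flow, because the compensator vanishes by the zero-drift condition. On $\R$, the truncated trajectory $X^R$ satisfies
\[
 X^R_t=x+\int_{(s,t]\times[-R,R]}\Delta_n(X^R_{v-}-\theta)\,\widetilde{\mathcal P}_n(dv,d\theta)+\int_s^tb_R(X^R_v)\,dv,
 \qquad b_R(y):=\rho_n\int_{y-R}^{y+R}\Delta_n .
\]
Since $\Delta_n\in L^2(\R)$, zero drift and the Cauchy--Schwarz inequality show that $b_R\to0$ locally uniformly. As $X^R\to X$ locally uniformly in probability, the last integral tends to $0$ in probability. The map $y\mapsto\Delta_n(y-\cdot)$ is continuous into $L^2(\R)$ and has constant norm. Hence, for each $v$,
\[
 \bigl\|\mathbf 1_{[-R,R]}\,\Delta_n(X^R_{v-}-\cdot)-\Delta_n(X_{v-}-\cdot)\bigr\|_{L^2(\R)}\to0
\]
boundedly and in probability. By the It\^o isometry the stochastic integrals converge in $L^2$. This gives \eqref{eq:sde} for each $t$, and then for all $t$ by right-continuity.

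For compactness, note that almost surely each map $\phi_k:=\Phi^n_{k/n,(k+1)/n}$, $k\in\Z$, tends to $\pm\infty$ at $\pm\infty$. This follows from monotonicity and the first bound in \eqref{eq:doob}, which uses only \eqref{eq:sde}. Take any sequence of interpolated trajectories, on $\T$ with lifts satisfying $\gamma(0)\in[0,2\pi)$. Along a subsequence, the starting times and the values at each grid time converge in $[-\infty,\infty]$. The values of a path at $k/n$ and $(k+1)/n$ are either equal or related by $\phi_k$. So the limiting values are all finite or, on $\R$ only, all $+\infty$ or all $-\infty$. In each case the piecewise linear paths are $\varrho$-Cauchy uniformly on bounded time intervals, and they converge in $\Pi_\Xi$ by \eqref{eq:metric}. Thus $\mathcal X_n^\Phi$ is compact.

Finally, by right-continuity of the flow maps and \eqref{eq:metric}, the countably many interpolated paths with rational starting positions are dense in $\mathcal X_n^\Phi$. So $\mathcal X_n^\Phi$ is an almost sure $d_H$-limit of finite random sets, and is measurable.
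\end{proof}

\end{document}
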